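# Higgs Mass of the Non-Abelian Gauge Field in an Interacting Cold Atom System with Spin-orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Spin-orbit coupling acts on cold atoms as an SU(2) gauge potential. Single-particle arguments have suggested that the non-Abelian part of this potential is massive and changes the spin Hall currents. We prove that such a mass exists in an interacting gas. For repulsive spin-1/2 bosons in two or three dimensions, at any density and in the thermodynamic limit, every uniform SU(2) potential raises the ground-state energy per atom by at least a fixed fraction of the one-atom energy shift. The fraction is independent of the gauge potential and of the Zeeman field. The mass therefore survives when the Zeeman field is removed, as a Higgs mechanism requires. We also derive an exact identity for spin Hall currents, valid for bosons and fermions at any temperature. In a trap and at weak spin-orbit coupling, the slow spin Hall current is proportional to the mass.**

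In the Higgs mechanism, ordered matter makes a gauge potential cost energy at second order. Effective field theories of magnets describe this by assuming a nonzero spin stiffness [1]. It is harder to show that interacting atoms produce the stiffness, because their own excitations can screen the potential.

Spin-orbit (SO) coupling is an SU(2) gauge potential [2], and lasers can generate it for neutral atoms [3–5]. Huang, Chen and Liu [6] applied the Cho–Faddeev–Niemi decomposition [7] to a Λ system. They attributed SO coupling to the Abelian part and a mass to the remainder, and they computed mass-dependent spin currents of an ideal trapped gas. Their mass is a single-particle quantity proportional to an imposed level splitting, so it vanishes with that splitting. It is also read off from a term $\mathrm{Tr}\,F_{00}F_{00}$, which is zero for an antisymmetric field strength. We define the mass through the energy instead.

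For interacting bosons, the diamagnetic inequality [8] shows that a gauge potential cannot lower the ground-state energy, but it gives no positive cost. The ground state is ferromagnetic without SO coupling [9], and its spin waves are known exactly in one dimension [10]. With SO coupling, the gas has been studied by mean-field and low-density approximations [11]. For ideal fermions without a Zeeman field, Tokatly showed that the energy cost starts at fourth order, so there is no mass [12]. Condensation of the dilute hard-sphere gas was recently proved [13], but that result involves no spin or gauge field. Exact relations between the spin Hall conductivity and the spin susceptibility are known at zero Zeeman field [14].

In this report, we determine the energy cost of every uniform SU(2) potential in the interacting Bose gas, up to a constant factor. The proof uses neither diluteness nor condensation nor an expansion in the potential. We then relate the mass to spin Hall currents and describe how to measure it.

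## Results

### The spin-orbit coupling of interacting cold atoms.

Consider $N$ spin-1/2 atoms in a periodic cube $\Lambda$ of side $L$, in dimension $d=2$ or $3$. With $\hbar=1$,

$$H_A=\sum_{j=1}^N\Big[\sum_{k=1}^d\frac{(p_{jk}-\mathbf A_k\cdot\mathbf s_j)^2}{2m}+h\big(\tfrac12-s_j^3\big)\Big]+\sum_{i<j}v(x_i-x_j).\tag{1}$$

The constant vectors $\mathbf A_k\in\mathbb R^3$ form the gauge potential, and $h\ge0$ is a Zeeman field along $\mathbf e_3$. The interaction $v\ge0$ is even, continuous and of finite range, with $v(0)>0$.

A unit vector $\mathbf n$ splits $\mathbf A_k$ into an Abelian part along $\mathbf n$ and a non-Abelian part perpendicular to it. A free atom absorbs the Abelian part into its momentum. Its lowest energy is therefore

$$\varepsilon=\min_{|\mathbf n|=1}\Big[\frac1{8m}\sum_k|\mathbf A_k\times\mathbf n|^2+\frac h2(1-n_3)\Big].\tag{2}$$

By the singular value decomposition, there are orthonormal spatial axes $\xi_k$ and orthonormal spin axes $\mathbf a_k$ such that the potential along $\xi_k$ is $\kappa_k\mathbf a_k$, with $\kappa_1\ge\kappa_2\ge\dots\ge0$. Rashba coupling has $\kappa_1=\kappa_2$. The Λ scheme of ref. [6] has two generally unequal principal values, set by the angle between the lasers. If $\alpha$ is the angle between $\mathbf a_1$ and $\mathbf e_3$, then (see Methods)

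$$\frac{\tilde\varepsilon}{24}\le\varepsilon\le\frac{\tilde\varepsilon}{2},\qquad \tilde\varepsilon=\frac{\kappa_2^2}{m}+\sin^2\!\alpha\,\min\Big(\frac{\kappa_1^2}{m},h\Big).\tag{3}$$

### The Higgs mass of the gauge field.

Let $E_A$ be the bosonic ground-state energy of (1), and let $E$ be its value at $A=0$. The cost per atom is $\delta=(E_A-E)/N$.

**Theorem 1.** *For every density $\rho>0$ there is a constant $c>0$, depending only on $d,\rho,m$ and $v$, with the following property. For every uniform SU(2) potential and every $h\ge0$,*

$$c\,\varepsilon\le\liminf\delta\le\limsup\delta\le\varepsilon\tag{4}$$

*as $N,L\to\infty$ with $N/L^d\to\rho$.*

The theorem has three consequences.

First, the cost vanishes exactly when the potential reduces to U(1), with its axis along $\mathbf e_3$ if $h>0$. At $h=0$ this is the persistent spin helix condition [15].

Second, the non-Abelian part is massive. Let $\mathbf B_k$ be the part of $\mathbf A_k$ perpendicular to $\mathbf e_3$, and put $|B|^2=\sum_k|\mathbf B_k|^2$. If $0<\kappa_1^2\le mh$ and $B\ne0$, every limiting value of $\delta$ has the form

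$$\delta=\tfrac12M|B|^2,\qquad \frac{c}{24m}\le M\le\frac1{4m}.\tag{5}$$

This is a mass term for $B$. We call $M$ the mass; it is the squared gauge-boson mass up to the density and the gauge coupling. Its lower bound does not depend on $h$. Taking the volume to infinity, then $A\to0$, and finally $h\to0$ leaves a nonzero mass.

Third, at $h=0$ the cost is of exact order $\kappa_2^2/m$. For Rashba coupling it is thus linear in the field strength $\kappa_1\kappa_2$, whereas for ideal fermions it is quadratic [12].

### Higgs-like excitations and screening.

The bare value of $M$ is $1/4m$. The field $B$ also creates spin-flip excitations, and these lower $M$ in second-order perturbation theory. They can screen it completely. For an atom bound in a harmonic well of frequency $\omega_0$,

$$M=\frac{h}{4m(h+\omega_0)},$$

which vanishes as $h\to0$.

Theorem 1 says that complete screening never occurs in the Bose gas, however strong the repulsion. The reason is exchange. At low energy, neighbouring spins must agree after parallel transport, and a non-Abelian field frustrates this agreement around loops. Such frustration is familiar for classical spin fields [16]. The main task is to derive the agreement from (1), uniformly in the volume.

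### The impact of the mass on spin Hall currents.

The spin current per atom is $\mathbf J_k=-N^{-1}\partial H_A/\partial\mathbf A_k$ [12]. In this subsection the atoms may be bosons or fermions, in a thermal state or a nondegenerate ground state, and $h>0$. We allow a trap that is harmonic along $x$, plus any potential of the other coordinates. The trap and $v$ are assumed even in each coordinate.

Apply a weak uniform force along $x$, proportional to $e^{-i\omega t}$ with $\mathrm{Im}\,\omega>0$. Let $u(t)$ be the velocity that this force gives a classical atom in the same trap. Define the kernel $K_{kl}(\omega)$ by the linear response $\Delta\mathbf J_k=-\sum_lK_{kl}\,\Delta\mathbf A_l$.

Two quantities refer to $A=0$. One is $K(\omega)=K^{33}_{yy}(\omega)$. The other is the mass $M$, now the second derivative of the free energy per atom with respect to a component of $\mathbf B_y$.

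**Theorem 2.** *Let $\boldsymbol\theta$ solve $h\,\boldsymbol\theta\times\mathbf e_3+i\omega\boldsymbol\theta=u\mathbf A_x$. To all orders in $A$ and $v$, the linear response to the force is*

$$\Delta\mathbf J_y=\boldsymbol\theta\times\langle\mathbf J_y\rangle+\sum_lK_{yl}(\omega)\,(\boldsymbol\theta\times\mathbf A_l).\tag{6}$$

*With $\mathcal F=(\mathbf A_x\times\mathbf A_y)\cdot\mathbf e_3$ and $\mathcal G=\mathbf B_x\cdot\mathbf B_y$, it follows that, at fixed $N$ and $\omega$,*

$$\Delta J_y^3=\big[M-K(\omega)\big]\frac{\mathcal F\dot u+h\,\mathcal G u}{h^2-\omega^2}+O(A^4).\tag{7}$$

*If the cloud is confined along $y$, then $K(\omega)=O(\omega^2)$ as $\omega\to0$ along the imaginary axis.*

For slow driving of a confined cloud, the leading current is therefore

$$\Delta J_y^3=M\Big(\frac{\mathcal F\dot u}{h^2}+\frac{\mathcal G u}{h}\Big).\tag{8}$$

Interactions, statistics and temperature enter only through the mass. No relaxation time appears.

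### Experimental signatures of the mass.

Equation (8) gives a way to measure $M$. One slowly moves the trap along $x$ and records the spin-resolved momentum along $y$ by Stern–Gerlach time of flight. The part of the signal in phase with the acceleration has coefficient $M\mathcal F/h^2$. Spin Hall motion has already been observed in a quantum gas [17].

Suitable atoms include $^{87}$Rb, whose interactions are nearly spin independent, and $^6$Li, whose two-component s-wave interaction is invariant under spin rotations. For bosons, Theorem 1 can also be tested through the work needed to switch on the SO coupling adiabatically.

## Discussion

The mass of ref. [6] belongs to one atom in one laser configuration and is tied to an imposed splitting. Theorem 1 establishes a mass generated by an interacting gas, for every uniform SU(2) potential, and shows that it persists without the splitting. The bounds hold at finite field in infinite volume, where the number of flipped spins can be macroscopic. Theorem 2 replaces the ideal-gas dependence of the spin currents on the mass by a law for interacting atoms.

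The constant $c$ is not explicit and may be very small. Theorem 1 does not cover hard cores or positive temperature, and it fails for ideal fermions. The gauge potential remains a background field. Finally, Theorem 2 uses the mass at finite $N$, and we have not proved that the limits $A\to0$ and $N\to\infty$ commute.

## Methods

**Notation and elementary bounds.** In the proof of Theorem 1 we set $m=1$. Constants $c,C>0$ depend only on $d,\rho,v$ and may change from line to line. Constants $C_\ell$ may also depend on a length $\ell$. The size $L$ is taken large after all other parameters are fixed.

Write $H=-\frac12\sum_j\Delta_j+V$ for the scalar Hamiltonian, where $V=\sum_{i<j}v(x_i-x_j)$, with no symmetry imposed. Its ground state $\Psi$ is positive and symmetric, and its energy is $E=E_N$.

Choosing $\mathbf n=\mathbf e_3$ or $\mathbf n=\pm\mathbf a_1$ in (2) gives the upper bound in (3). For the lower bound, the first term of (2) is at least $\kappa_2^2/8$. Let $\beta$ and $\gamma$ be the angles from $\mathbf n$ to $\mathbf a_1$ and $\mathbf e_3$. The bracket in (2) is also at least $\frac18\kappa_1^2\sin^2\beta+\frac14h\sin^2\gamma$, and $\sin\beta+\sin\gamma\ge\sin\alpha$. This proves (3). Equation (5) follows from (2)–(4) and $|B|^2\le\kappa_1^2\sin^2\alpha+2\kappa_2^2$.

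For the upper bound in (4), multiply $\Psi$ by the same plane-wave spinor for every atom. The cross terms vanish, and the best allowed momentum gives $\delta\le\varepsilon+o(1)$.

We also need

$$E_n-E_{n-1}\le C\quad(n\le N),\qquad E_{N+k}-E_N\ge ck.\tag{9}$$

The first bound follows by adding an atom in the constant orbital. For the second, sum the $n$ Hamiltonians obtained by deleting one of $n$ atoms. The sum is at most $(n-1)$ times the $n$-atom Hamiltonian, so $E_n/n$ is nondecreasing.

It remains to see that $E_N\ge cN$. Cut $\Lambda$ into at most $N/2$ Neumann cubes with sides of order one. The atoms form at least $N/4$ disjoint pairs lying in a common cube. Each pair has energy at least $c$, since $v(0)>0$.

**Holes and crowds.** Let $r\ge r_0$, where $r_0$ is a large constant. Let $\mathcal N_i$ count the atoms within distance $7r$ of atom $i$. For a large constant $\Gamma$, put

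$$W=\sum_i\mathcal N_i\,1(\mathcal N_i>\Gamma r^d),\qquad q_r=\bar\delta+e^{-cr^{d+1}},$$

where $0<\bar\delta<1/2$. Given a normalized function $\varphi$, let $\mathbb P$ and $\mathbb E$ refer to a configuration $X$ with density $\varphi^2$ and an independent uniform point $x\in\Lambda$. We write $B(x,r)$ for a ball.

**Lemma 1.** *(a) $H-E\ge cr^{-d}W-CNe^{-cr^{d+1}}$.*

*(b) If $\langle\varphi,H\varphi\rangle\le E+N\bar\delta$, then $\mathbb P(B(x,r)\text{ is empty})\le Cq_r$.*

*Proof.* For Lipschitz functions $p_a(X)\in(0,1)$, put $p_I=\prod_{a\in I}p_a\prod_{a\notin I}(1-p_a)$. The IMS localization formula [18] reads

$$H=\sum_I\sqrt{p_I}\,H\sqrt{p_I}-\sum_a\frac{|\nabla p_a|^2}{8p_a(1-p_a)}.\tag{10}$$

Take a periodic grid of points $b$ with spacing between $2r$ and $4r$. We will use variables $Y_b=\sum_jw_b(x_j)$ satisfying $|\nabla Y_b|^2\le CY_b/r^2$.

Suppose that $H-E\ge\sum_{b\in I}G(Y_b)$ for every set $I$ of grid points. Apply (10) with $p_b=[1+e^{\pm r(Y_b-Y_0)}]^{-1}$. The localization error for $b$ is at most $Cp_bY_b$, so

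$$H-E\ge\sum_bp_b\,\big[G(Y_b)-CY_b\big].\tag{11}$$

For (a), take $w_b(y)=e^{-\mathrm{dist}(y,b)/r}$. For nonempty $I$, let $g$ be a small fixed multiple of $\sum_{b\in I}w_b$, so that $g\le\frac12$ and $|\nabla g|\le g$. Use (10) with $p_j=g(x_j)$.

In the term belonging to a set $S$ of atoms, drop their kinetic energy and bound the energy of the other atoms by (9). Then $H$ is at least $E-C|S|$ plus all interactions involving $S$. Summing over $S$ gives

$$H-E\ge\sum_jg(x_j)\Big[\tfrac12\sum_{k\ne j}v(x_j-x_k)-C\Big].$$

Divide $\Lambda$ into small cells within which $v\ge v(0)/2$, and apply Cauchy–Schwarz to their occupation numbers. This yields the hypothesis of (11) with $G(Y)=cY^2/r^d-CY$.

Choose the minus sign in $p_b$, and let $Y_0$ be a large multiple of $r^d$. The bracket in (11) is nonnegative for $Y_b\ge Y_0/2$ and at least $cY_b^2/r^d$ for $Y_b\ge Y_0$. For $Y_b<Y_0/2$ we have $p_b\le e^{-rY_0/2}$. Hence

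$$H-E\ge cr^{-d}\sum_bY_b^2\,1(Y_b\ge Y_0)-CNe^{-cr^{d+1}}.$$

The grid cell of $b$ contains at most $CY_b$ atoms, each with $\mathcal N_i\le CY_b$. This proves (a) for large $\Gamma$.

For (b), let $w_b$ be the square of a smooth cutoff supported in $B(b,r)$ and equal to one on $B(b,3r/4)$. Take any $N$-atom state. For each $b\in I$, add $k=\lfloor\gamma_0r^d\rfloor$ atoms in a smooth orbital spread over $B(b,r/2)$. The added energy is at most

$$C\sum_{b\in I}\big(kr^{-2}+k^2r^{-d}+kr^{-d}Y_b\big).$$

For small $\gamma_0$ and large $r_0$, (9) gives the hypothesis of (11) with $G(Y)=cr^d-CY$.

Choose the plus sign in $p_b$, and let $Y_0$ be a small multiple of $r^d$, so that the bracket is nonnegative for $Y_b\le4Y_0$. A term with $Y_b=0$ is at least $cr^d$. A term with $Y_b>4Y_0$ is at least $-Ce^{-cr^{d+1}}$. Taking the expectation in $\varphi$ and averaging over translations of the grid proves (b). ∎

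**A reference function.** From now on, $\Phi$ is a normalized bosonic ground state of (1) with $\delta\le\bar\delta$. Put $\varphi=|\Phi|$ and $\chi=\Phi/\varphi$ where $\varphi>0$. Brackets around spin operators denote expectations in the spinor $\chi(X)$.

The diamagnetic inequality and its semigroup form [8] give

$$\langle\varphi,H\varphi\rangle\le E+N\delta,\qquad \varphi\le e^{tN\delta}\Theta_t,\qquad \Theta_t:=e^{-t(H-E)}\varphi>0.\tag{12}$$

They also show that the Zeeman energy is at most $N\delta$. With $D_j=\nabla_j-iA$, define the energy density

$$e_j(f)=\tfrac12|D_jf|^2+h\,\big|(\tfrac12-s_j^3)f\big|^2.$$

**Lemma 2.** *There is a positive symmetric function $\Theta$ such that $f=\Phi/\Theta$ satisfies $\int\Theta^2\sum_je_j(f)\le2N\bar\delta$. For each $r\ge r_0$, some atoms of each configuration can be designated $r$-tame, with the following properties.*

*(i) The expected number of atoms that are not tame is at most $Cr^dNq_r$.*

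*(ii) A tame atom has $\mathcal N_i\le\Gamma r^d$.*

*(iii) If $X'$ is obtained by moving one or two tame atoms by at most $6r$ each, then $\Theta(X)\le e^{Cr^{d+1/2}}\Theta(X')$.*

*Proof.* We average over trial functions, in the spirit of Donsker and Varadhan [19]. Integration by parts gives

$$\int\Theta_t^2\sum_je_j(\Phi/\Theta_t)=N\delta+\int\varphi^2\,\partial_t\log\Theta_t.$$

Integrate over $t_0<t<2$. Jensen's inequality gives $\int\varphi^2\log(\Theta_2/\varphi)\le\log\langle\varphi,\Theta_2\rangle\le0$. By (12), $\int\varphi^2\log(\varphi/\Theta_{t_0})\le t_0N\delta$. Letting $t_0\to0$ bounds the time integral by $2N\delta$. Since the left side is nonnegative, some $t\in[1,2]$ gives the required $\Theta=\Theta_t$.

Let $\mathsf W_X$ be expectation over Brownian paths starting at $X$. For a path functional $F$, put

$$\Theta^F(X)=\mathsf W_X\Big[e^{F-\int_0^t(V-E)d\tau}\varphi(X_t)\Big].$$

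The Feynman–Kac formula gives $\Theta^0=\Theta$. Let $\mathsf Q_X$ be expectation with the normalized path weight at $F=0$. Two applications of Jensen's inequality, with (12), give

$$\mathbb E\,\mathsf Q_X[F]\le\int\varphi^2\log\frac{\Theta^F}{\Theta}\le2N\bar\delta+\log\langle\varphi,\Theta^F\rangle.\tag{13}$$

First take $F=cr^{-d}\int_0^1W(X_\tau)\,d\tau$. Lemma 1(a) bounds the last logarithm by $CNe^{-cr^{d+1}}$.

Next take $F=\sum_i(|\zeta_i|-\hat r)_+$, where $\hat r=r^{(d+1)/2}$ and $\zeta_i\in\mathbb R^d$ is the displacement of path $i$ at time 1. For $\lambda\ge1$,

$$e^F\le\prod_i\Big(1+e^{-\lambda\hat r}\sum_{\sigma\in\{\pm1\}^d}e^{\lambda\sigma\cdot\zeta_i}\Big).$$

A factor $e^{k\cdot(X_1-X_0)}$ replaces $\nabla$ by $\nabla+k$ in the generator. This lowers the real part of $H$ by $|k|^2/2$, so the resulting semigroup has norm at most $e^{|k|^2/2}$. Expand the product and choose $\lambda=\hat r/d$. The logarithm in (13) is then at most $2^dNe^{-r^{d+1}/2d}$.

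Define

$$G_i(X)=\mathsf Q_X\Big[r(|\zeta_i|-\hat r)_++\int_0^1\mathcal N_i\,1(\mathcal N_i>\Gamma r^d)\,d\tau\Big].$$

The two estimates give $\mathbb E\sum_iG_i\le Cr^dNq_r$. Call atom $i$ tame if $G_i\le1$ and $\mathcal N_i(X)\le\Gamma r^d$. Property (ii) holds by definition. Property (i) follows from Markov's inequality and Lemma 1(a).

For (iii), write $X'=X+Z$ and shift each path to $X'_\tau=X_\tau+(1-\tau)_+Z$. The Cameron–Martin formula and Jensen's inequality give

$$\log\frac{\Theta(X)}{\Theta(X')}\le\mathsf Q_X\Big[\tfrac12|Z|^2-Z\cdot(X_1-X_0)+\int_0^1\big(V(X'_\tau)-V(X_\tau)\big)d\tau\Big].$$

If atoms $i$ and $j$ are moved, the potential difference is at most $\|v\|_\infty(\mathcal N_i+\mathcal N_j+1)$. The right side is therefore at most $C(r^2+r\hat r+r^d+G_i+G_j)$, which is at most $Cr^{d+1/2}$ for $d\ge2$. The case of one atom is the same. ∎

**Local comparison.** Call $x$ *$r$-good* if $B(x,r)$ contains an atom and all atoms in $\Omega=B(x,3r)$ are $r$-tame. Lemmas 1 and 2 give

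$$\mathbb P(x\text{ is not }r\text{-good})\le Cr^{2d}q_r.\tag{14}$$

**Lemma 3.** *Let $\mathcal O_{ij}\ge0$ be spin matrices depending on $x,x_i,x_j$, and let $\mu\ge0$. Suppose that, for all positions of the other atoms,*

$$\int_{\Omega^2}f^\dagger\mathcal O_{ij}f\le\int_{\Omega^2}\big[e_i(f)+e_j(f)+\mu|f|^2\big].$$

*Then*

$$\mathbb E\Big[1(x\text{ is }r\text{-good})\sum_{i\ne j:\,x_i,x_j\in\Omega}\langle\mathcal O_{ij}\rangle\Big]\le e^{Cr^{d+1/2}}(\bar\delta+\mu).$$

*The analogous statement holds for one atom.*

*Proof.* Freeze the other atoms. If $x$ is good for some $(x_i,x_j)\in\Omega^2$, then $\Omega$ contains at most $\Gamma r^d$ atoms. On the good set, Lemma 2(iii) gives $\Theta^2\le e^{Cr^{d+1/2}}\inf_{\Omega^2}\Theta^2$.

Multiply the hypothesis by this infimum, and replace the infimum by $\Theta^2$ on the right side. In the sum over pairs, each atom occurs at most $2\Gamma r^d$ times. Averaging over $x$ supplies a factor $|\Omega|/L^d\le Cr^d/N$, and Lemma 2 completes the bound. The one-atom proof is the same. ∎

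**Rigidity of the spin.** Parallel transport along a straight displacement $\zeta$ is $U(\zeta)=\exp(i\sum_k\zeta_k\mathbf A_k\cdot\mathbf s)$. Define the rotation $R(\zeta)$ by $U^\dagger\mathbf sU=R\,\mathbf s$. The field strength has norm at most $C\kappa_1\kappa_2$. Transport around a triangle of size $Cr$ therefore differs from the identity by at most $C\kappa_1\kappa_2r^2$.

The spin of atom $i$, transported to $x$, is $\boldsymbol\sigma_i=R(x-x_i)\mathbf s_i$. Let $i(x)$ be the atom nearest to $x$, and let $\mathbf S(x)=\boldsymbol\sigma_{i(x)}$. Put

$$\eta=\sqrt{\bar\delta}+\kappa_1\kappa_2.$$

**Lemma 4.** *Let $|\zeta|\le\ell$, and write $\mathbf S=\mathbf S(x)$ and $\mathbf S'=R(-\zeta)\mathbf S(x+\zeta)$. Let $O(x,X)$ be any spin operator of norm at most one that does not act on atoms $i(x)$ and $i(x+\zeta)$. Then*

$$\mathbb E\,\big|\langle O(\mathbf S-\mathbf S')\rangle\big|\le C_\ell\eta,\tag{15}$$

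$$\mathbb E\Big[1\big(i(x)\ne i(x+\zeta)\big)\,\big|\tfrac14-\langle\mathbf S\cdot\mathbf S'\rangle\big|\Big]\le C_\ell\eta.\tag{16}$$

*For $h>0$, moreover,*

$$\mathbb E\,\big|\langle\mathbf S\rangle-\tfrac12\mathbf e_3\big|\le C\big(\sqrt{\bar\delta/h}+|B|+\sqrt{\bar\delta}\big).\tag{17}$$

*Proof.* We control exchanges by the Dirichlet form, as is done for classical particle systems [20]. Let $\Pi_{ij}=\frac14-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ be the singlet projector of the transported spins. Set $\tilde f=U_i(x-x_i)U_j(x-x_j)f$. Bose symmetry gives

$$|\Pi_{ij}f|=\tfrac12\big|\tilde f(x_i,x_j)-\tilde f(x_j,x_i)\big|.$$

In this radial gauge, the potential on $\Omega$ is at most $C\kappa_1\kappa_2r$. The Poincaré inequality on $\Omega^2$ therefore gives

$$\int_{\Omega^2}|\Pi_{ij}f|^2\le Cr^2\int_{\Omega^2}\big[e_i(f)+e_j(f)+\kappa_1^2\kappa_2^2r^2|f|^2\big].$$

By Lemma 3,

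$$\mathbb E\Big[1(x\text{ is }r\text{-good})\sum_{i\ne j:\,x_i,x_j\in\Omega}|\Pi_{ij}\chi|^2\Big]\le e^{Cr^{d+1/2}}\eta^2.\tag{18}$$

We now select the scale. Consider integers $r\ge\max(r_0,\ell)$, and let $r_*$ be the first with $e^{-cr^{d+1}}\le\bar\delta$. Then $r_*\le C_\ell[\log(1/\bar\delta)]^{1/(d+1)}$. Let $r(x)$ be the first such integer up to $r_*$ at which $x$ is good, and put $r(x)=\infty$ if there is none. Applying (14) at $r-1$ and at $r_*$ gives

$$\mathbb P(r(x)=r)\le C_\ell e^{-cr^{d+1}},\qquad \mathbb P(r(x)=\infty)\le C_\ell\sqrt{\bar\delta}.\tag{19}$$

Suppose $r(x)=r$. Both $i=i(x)$ and $j=i(x+\zeta)$ lie in $\Omega$, and $\|\mathbf S'-\boldsymbol\sigma_j\|\le C\kappa_1\kappa_2r^2$. This already bounds the integrand of (15) when $i=j$.

When $i\ne j$, the operator $\boldsymbol\sigma_i-\boldsymbol\sigma_j$ only connects the singlet with the triplet, and $O$ commutes with $\Pi_{ij}$. The integrands of (15) and (16) are thus at most $C(|\Pi_{ij}\chi|+\kappa_1\kappa_2r^2)$. Cauchy–Schwarz, (18) and (19) bound both expectations by

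$$C_\ell\,\eta\sum_re^{Cr^{d+1/2}-cr^{d+1}}+C_\ell\sqrt{\bar\delta}\le C_\ell\eta.$$

For (17), take $\ell=1$. On $r(x)=r$, the integrand is at most $C\big(\langle\frac12-s_i^3\rangle^{1/2}+|B|r\big)$. The Zeeman energy bound gives

$$\mathbb E\sum_{x_i\in B(x,r)}\langle\tfrac12-s_i^3\rangle\le Cr^d\bar\delta/h.$$

Cauchy–Schwarz and (19) finish the proof. ∎

**Proof of Theorem 1.** Let $\delta_0$ be a small constant. Dropping $V$ gives $\delta\ge\varepsilon-C$. If $\liminf\delta\ge\delta_0$, this already implies the lower bound in (4).

Otherwise, choose $\bar\delta$ with $\liminf\delta<\bar\delta<\delta_0$, and pass to a sequence with $\delta\le\bar\delta$. We will show

$$\bar\delta\ge c\min(\tilde\varepsilon,1),\tag{20}$$

with $c$ independent of sufficiently small $\delta_0$. Taking $\delta_0<c$, using (3), and letting $\bar\delta$ decrease to $\liminf\delta$ then proves (4). We distinguish weak and strong potentials by a small constant $\kappa_0\le1$.

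*Weak potentials, $0<\kappa_1\le\kappa_0$.* Suppose first that $\kappa_2>0$. Use the atom nearest to the random point $x$ as a reference, and define the $3\times3$ matrix

$$T(z)=\mathbb E\Big[1\big(i(x)\ne i(x+z)\big)\,\langle\mathbf S(x)\otimes\mathbf S(x+z)\rangle\Big].$$

If the two nearest atoms coincide, one of two balls of radius $|z|/2$ is empty. By Lemma 1(b), this has probability at most $C(\bar\delta+e^{-c|z|})$ when $|z|\ge2r_0$. Take $z_0=\ell\xi_1$ with $\ell\ge2r_0$. Equation (16) gives

$$\sqrt3\,|T(z_0)|\ge\tfrac14-Ce^{-c\ell}-C_\ell\eta,\tag{21}$$

where $|T|$ is the Hilbert–Schmidt norm.

Consider two rectangles with corner $z_0$, extending in the positive $\xi_1$ and $\xi_2$ directions. Their side lengths are $(\pi/2\kappa_1,\ \pi/\kappa_2)$ and $(\pi/\kappa_1,\ \pi/2\kappa_2)$. A rotation by $\pi$ about one of $\mathbf a_1,\mathbf a_2$ reverses the other. The two holonomies $R_1,R_2$ are therefore rotations by $\pi$ about $\mathbf a_1$ and $\mathbf a_2$. For every matrix $T$,

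$$|T-TR_1|^2+|T-TR_2|^2\ge4|T|^2.\tag{22}$$

Traverse each rectangle in at most $C/\kappa_2$ steps of length between $\frac12$ and $1$. At each step apply (15), with $O$ a component of the reference spin. Set $O=0$ when the reference atom is one of the two atoms in the step. The probabilities of these coincidences sum to at most $C(\bar\delta/\kappa_2+e^{-c\ell})$. Hence, for $k=1,2$,

$$|T(z_0)-T(z_0)R_k|\le C\eta/\kappa_2+Ce^{-c\ell}.$$

Together with (21) and (22), this gives

$$\tfrac14\le Ce^{-c\ell}+C_\ell\big(\sqrt{\bar\delta}/\kappa_2+\kappa_1\big).$$

Fix $\ell$ large and then $\kappa_0$ small. We obtain $\bar\delta\ge c\kappa_2^2$, which is also true when $\kappa_2=0$.

If $h>0$, next follow the segment $\xi_1/\kappa_1$ in at most $C/\kappa_1$ steps. Transport along it rotates by one radian about $\mathbf a_1$, and so moves $\mathbf e_3$ by $2\sin(\frac12)\sin\alpha$. Use (15) with $O=1$ along the segment, and (17) at both ends. Since $|B|\le\kappa_1\sin\alpha+2\kappa_2$,

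$$\sin\alpha\le C\big(\sqrt{\bar\delta}/\kappa_1+\sqrt{\bar\delta/h}+\kappa_2+\kappa_1\sin\alpha\big).$$

For small $\kappa_0$ the last term is absorbed on the left. Thus $\sin^2\alpha\,\min(\kappa_1^2,h)\le C(\bar\delta+\kappa_2^2)\le C\bar\delta$, which proves (20).

*Strong potentials, $\kappa_1>\kappa_0$.* Here a one-atom estimate suffices. For a spinor function $\psi$ and a path, the difference between $\psi$ at the endpoint and its transported initial value is at most $\int|D\psi|$ along the path. We square such bounds and integrate over starting points in $B(x,r)$.

Compare the two routes across a rectangle with sides $\kappa_0/\kappa_1$ along $\xi_1$ and $\min(1,1/\kappa_2)$ along $\xi_2$. The two transports differ on every unit spinor by $2\sin(\kappa_0/2)\sin(\min(\kappa_2,1)/2)$. Hence

$$\min(\kappa_2^2,1)\int_{B(x,r)}|\psi|^2\le C\int_\Omega|D\psi|^2.$$

Transport along the first side flips an up spin with amplitude $\sin(\kappa_0/2)\sin\alpha$. For $h>0$, comparing the down components at its two ends gives

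$$\sin^2\!\alpha\int_{B(x,r)}|\psi|^2\le C\big(\kappa_1^{-2}+h^{-1}\big)\int_\Omega e(\psi).$$

Together, these yield $c\min(\tilde\varepsilon,1)\int_{B(x,r)}|\psi|^2\le\int_\Omega e(\psi)$. By (14), we can fix a large $r$ such that $x$ is good with probability at least $\frac12$ whenever $\delta_0$ is small enough. The one-atom form of Lemma 3 now gives (20). ∎

**Proof of Theorem 2.** Move to the frame of the classical trajectory, as in the harmonic potential theorem [21]. The force cancels against the inertial force and the displacement of the trap. Apart from a scalar, the only new term is $-u\mathbf A_x\cdot\sum_j\mathbf s_j$. The force is thus equivalent to an extra Zeeman field $u\mathbf A_x$, and $\mathbf J_y$ is unchanged by the transformation.

Next apply the spin rotation $\exp(-i\boldsymbol\theta(t)\cdot\sum_j\mathbf s_j)$, which commutes with the trap and the interaction. To first order it changes $\mathbf A_l$ by $\boldsymbol\theta\times\mathbf A_l$ and the Zeeman field by $h\boldsymbol\theta\times\mathbf e_3-\dot{\boldsymbol\theta}$. The total response to these two perturbations must be the rotation $\boldsymbol\theta\times\langle\mathbf J_y\rangle$. Subtracting the response to the first gives (6).

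The transverse part of $\boldsymbol\theta$ is

$$\boldsymbol\theta_\perp=u\,\frac{h\,\mathbf e_3\times\mathbf B_x+i\omega\mathbf B_x}{h^2-\omega^2},$$

and therefore

$$(\boldsymbol\theta\times\mathbf B_y)^3=-\frac{\mathcal F\dot u+h\mathcal Gu}{h^2-\omega^2}.$$

Spatial reflections and spin rotations about $\mathbf e_3$ give

$$\langle\mathbf J_y\rangle_\perp=-M\mathbf B_y+O(A^3),\qquad K^{3b}_{yl}=K(\omega)\,\delta_{yl}\delta^{3b}+O(A^2).$$

Substitution in (6) proves (7).

In a cloud confined along $y$, a perturbation $A_y^3(t)$ can be gauged into a potential proportional to $\dot A_y^3\,Y$, where $Y=\sum_jy_js_j^3$. At $A=0$ we also have $NJ_y^3=\dot Y$. Hence $K(\omega)$ is $-\omega^2/N$ times the response function of $Y$. On the imaginary frequency axis, that function is bounded by the finite static susceptibility of $Y$. Thus $K(\omega)=O(\omega^2)$. ∎

## References

1. Watanabe, H. & Murayama, H. Englert-Brout-Higgs mechanism in nonrelativistic systems. arXiv:1405.0997.
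2. Fröhlich, J. & Studer, U. M. *Rev. Mod. Phys.* **65**, 733 (1993).
3. Lin, Y.-J., Jiménez-García, K. & Spielman, I. B. *Nature* **471**, 83 (2011).
4. Dalibard, J., Gerbier, F., Juzeliūnas, G. & Öhberg, P. *Rev. Mod. Phys.* **83**, 1523 (2011).
5. Liu, X.-J., Borunda, M. F., Liu, X. & Sinova, J. *Phys. Rev. Lett.* **102**, 046402 (2009).
6. Huang, F.-J., Chen, Q.-H. & Liu, W.-M. Higgs-like excitations of cold atom system with spin-orbit coupling. arXiv:1207.3707.
7. Cho, Y. M. *Phys. Rev. D* **21**, 1080 (1980); Faddeev, L. & Niemi, A. J. *Phys. Rev. Lett.* **82**, 1624 (1999).
8. Hess, H., Schrader, R. & Uhlenbrock, D. A. *Duke Math. J.* **44**, 893 (1977).
9. Eisenberg, E. & Lieb, E. H. *Phys. Rev. Lett.* **89**, 220403 (2002).
10. Fuchs, J. N., Gangardt, D. M., Keilmann, T. & Shlyapnikov, G. V. *Phys. Rev. Lett.* **95**, 150402 (2005).
11. Stanescu, T., Anderson, B. & Galitski, V. arXiv:0712.2256; Gopalakrishnan, S., Lamacraft, A. & Goldbart, P. M. arXiv:1106.2552; Ozawa, T. & Baym, G. arXiv:1109.4954.
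12. Tokatly, I. V. *Phys. Rev. Lett.* **101**, 106601 (2008).
13. OpenAI. Ground-state condensation in the dilute hard-sphere gas. Preprint, github.com/openai/math (2026).
14. Dimitrova, O. V. arXiv:cond-mat/0407612; Agarwal, A. et al. arXiv:1010.5169.
15. Bernevig, B. A., Orenstein, J. & Zhang, S.-C. *Phys. Rev. Lett.* **97**, 236601 (2006).
16. Hill, D., Slastikov, V. & Tchernyshyov, O. Chiral magnetism: a geometric perspective. arXiv:2008.08681.
17. Beeler, M. C. et al. *Nature* **498**, 201 (2013).
18. Cycon, H. L., Froese, R. G., Kirsch, W. & Simon, B. *Schrödinger Operators* (Springer, 1987).
19. Donsker, M. D. & Varadhan, S. R. S. *Commun. Pure Appl. Math.* **28**, 1 (1975).
20. Kipnis, C. & Landim, C. *Scaling Limits of Interacting Particle Systems* (Springer, 1999).
21. Dobson, J. F. *Phys. Rev. Lett.* **73**, 2244 (1994).
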